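\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.2in]{geometry}

\title{Infinitely many outliers for last passage percolation beyond the classical geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\let\P\undefined
\newcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
    We study the Greene--Kleitman partition of Poisson last passage percolation when space is a metric graph. The line and the half-line give the Plancherel measure and its orthogonal group analogue, both with Tracy--Widom edges. We prove that three or more ends destroy this edge at every finite depth, however repulsive the junction. The limit shape is still a stretched Logan--Shepp--Vershik--Kerov curve, but infinitely many rows detach from it. Each row grows at its own speed, any finite number of rows have nondegenerate joint Gaussian fluctuations, and the optimal paths are exponentially localized at the junction.
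\end{abstract}

\section{Introduction and main results.}

\paragraph{Background.} Throw Poisson points in a square and record, for each $m$, the largest number of them covered by $m$ increasing paths. By Greene's theorem~\cite{gre} the increments of these numbers form a poissonized Plancherel partition, the simplest Schur measure~\cite{oko}. The law of its first row is a Toeplitz determinant, and its top rows converge to the Airy ensemble~\cite{bdj, oko2, boo, joh}. In a half-space, Toeplitz+Hankel determinants and averages over orthogonal and symplectic groups take over, and Tracy--Widom laws appear again~\cite{br1, br2}. Betea~\cite{bet} built determinantal measures from symplectic and orthogonal characters and found Kardar--Parisi--Zhang (KPZ) edge limits for them too. He ends by asking for the growth models and Greene theorems behind root systems other than type A.

We start from the Greene invariants and ask in which geometries an Airy edge can occur at all. In the two solvable models space is a line or a half-line, which are also the shapes of the classical Dynkin diagrams in infinite rank. We let space be any graph with finitely many edges, and show that an Airy edge requires at most two ends. With three ends \emph{every} row is an outlier. This contrasts with the solvable perturbations of~\cite{br2, bbp}, where a defect of finite rank creates finitely many outliers.

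The closest earlier work concerns the first row only. Basu--Sidoravicius--Sly~\cite{bss} proved that an arbitrarily weak \emph{attractive} line in the plane pins the longest path, and Basu--Sarkar--Sly~\cite{bss2} proved a central limit theorem for it. We borrow two ideas from~\cite{bss}: placing the defect at a random offset, and adding up gains over many scales. Saberi--Dashti-N.--Krug~\cite{sdk} simulated two KPZ interfaces crossing at a point, and saw Gaussian height fluctuations for every rate they tried at the crossing. For the Ising model and percolation on half-planes glued along a line, see~\cite{gra, dgt}.

\paragraph{Outline.} The results are stated below and proved in Section~\ref{sec:proof}. Section~\ref{sec:rem} discusses what remains open.

\paragraph{Main results.} Let $\Gamma$ be a connected metric graph with distance $d$ and finitely many edges, of which $k \geq 1$ are half-lines and the others have finite length. Let $\nu$ be a locally finite measure on $\Gamma$ that equals half the length measure outside a compact set. We fix a compact connected \emph{core} whose complement consists of $k$ open half-lines, the \emph{legs}, on which $\nu$ is half the length. We also fix a point $o$ of the core, and let $D$ be the largest distance from $o$ to the core's other points. The measure $\nu$ is arbitrary on the core. It may have atoms, or vanish on a core as large as we like.

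Take a Poisson process on $\Gamma \times \R$ with intensity $\nu \otimes dt$, and write $(x,s) \preceq (y,t)$ if $d(x,y) \leq t-s$. A \emph{path} is a $1$-Lipschitz map from a time interval to $\Gamma$. It \emph{collects} the Poisson points on its graph, so the sets collected by paths are the chains of $\preceq$. Let $G_m(s,t)$ be the largest number of points collected by $m$ paths from $(o,s)$ to $(o,t)$, each point being counted once. Put
\begin{equation}
    G_m(n) = G_m(0,n), \qquad G_0 = 0, \qquad \lambda_m(n) = G_m(n) - G_{m-1}(n).
\end{equation}
By the Greene--Kleitman theorem~\cite{gk, bf}, $\lambda_1 \geq \lambda_2 \geq \cdots$ is a partition.

When $\nu$ is half the length on $\Gamma = \R$, this is the poissonized Plancherel partition of mean size $n^2/4$. On the half-line, $\lambda_1$ is the longest increasing subsequence of a fixed-point-free involution. In both cases $\lambda_m(n)/n \to 1$ for every $m$. Our main result is that more ends change this for all $m$.

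\begin{thm} \label{thm:main}
    Let $k \geq 3$. There are constants
    \begin{equation}
        \eps_1 > \eps_2 > \eps_3 > \cdots > 0, \qquad \lim_{m \to \infty} \eps_m = 0,
    \end{equation}
    such that, for every $m$, we have $\lambda_m(n)/n \to 1 + \eps_m$ almost surely and $\E \lambda_m(n) = (1+\eps_m) n + O(1)$.
\end{thm}

These rows lie outside the limit shape, which depends only on $k$. Let $\varphi$ be the Logan--Shepp--Vershik--Kerov profile~\cite{ls, vk}, normalized so that $\lambda_{\lceil \alpha n \rceil}(n)/n \to \varphi(\alpha)$ in the Plancherel case. It is continuous and nonincreasing, with $\varphi(0) = 1$.

\begin{thm} \label{thm:shape}
    For every $k \geq 1$ and $\alpha > 0$, we have $\lambda_{\lceil \alpha n \rceil}(n)/n \to \varphi(2\alpha/k)$ in probability.
\end{thm}

The next result takes the place of the Baik--Deift--Johansson theorem.

\begin{thm} \label{thm:clt}
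    Let $k \geq 3$. For every $N$, the vector
    \begin{equation}
        \left( \frac{\lambda_m(n) - (1+\eps_m) n}{\sqrt{n}} \right)_{1 \leq m \leq N}
    \end{equation}
    converges in law to a centered Gaussian vector with positive definite covariance.
\end{thm}

Finally, the junction holds any prescribed number of paths.

\begin{thm} \label{thm:loc}
    Let $k \geq 3$ and $m \geq 1$. There are $c, C > 0$ such that, for all $0 \leq t \leq n$ and $r \geq 0$,
    \begin{equation}
        \P \big( \text{some family attaining } G_m(n) \text{ has a path with } d(o, \gamma(t)) > r \big) \leq C e^{-cr}.
    \end{equation}
\end{thm}

The proof is an induction on $m$. If row $m$ is an outlier, then $m$ optimal paths stay close to the core, and the probability of leaving its $W$-neighborhood is exponentially small in $W$. We show that a single path which collects nothing in that neighborhood still beats the speed $1$, on a time scale only polynomial in $W$. Adding this path makes row $m+1$ an outlier.

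\section{The proofs} \label{sec:proof}

\paragraph{Conventions and inputs.} Constants $c, C > 0$ change from line to line. They may depend on $\Gamma, \nu, o$ and the number of paths, but not on $n$, $\ell$ or $W$. A \emph{slab} is the part of space-time over a closed time interval.

The \emph{plane} is $\R \times \R$ with intensity $1/2$. For points $u = (x_u, t_u) \preceq v = (x_v,t_v)$ in it, put $\tau = \tau(u,v) = \sqrt{\Delta t^2 - \Delta x^2}$, so that
\begin{equation} \label{eq:tau}
    \Delta t - \frac{\Delta x^2}{\Delta t} \leq \tau \leq \Delta t - \frac{\Delta x^2}{2 \Delta t}.
\end{equation}
Let $L(u,v)$ be the length of the longest chain strictly between $u$ and $v$. Let $H(u,v)$ be the same with the chain confined to a prescribed side of the segment $uv$. By Lorentz invariance their laws depend only on $\tau$. They are the longest increasing subsequences of a uniform permutation of size $\mathrm{Poisson}(\tau^2/4)$ and of a uniform fixed-point-free involution of size $2\,\mathrm{Poisson}(\tau^2/8)$.

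For a fixed size $s$, subtract $2\sqrt{s}$ from these lengths and divide by $s^{1/6}$. The results converge, with all moments, to the GUE and GSE Tracy--Widom laws~\cite{bdj, br2}. The latter law has unbounded support on the right~\cite{dv}. Conditioning on the size, we get for all $p \geq 1$ and $K > 0$
\begin{gather}
    \| L - \tau \|_p + \| H - \tau \|_p \leq C_p (1+\tau)^{1/3}, \label{eq:mom} \\
    \liminf_{\tau \to \infty} \P(H \geq \tau + K \tau^{1/3}) > 0. \label{eq:tail}
\end{gather}
Superadditivity then gives $\E L \leq \tau$.

Consider a Poisson process of finite mass and a family of finite sets closed under taking subsets. We call the largest size $Z$ of a subset of the process belonging to the family a \emph{hereditary count}. The inequality of Boucheron--Lugosi--Massart~\cite{blm} for configuration functions of independent variables gives, after binomial approximation,
\begin{equation} \label{eq:blm}
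    \log \E e^{\theta Z} \leq (e^{\theta} - 1) \E Z \qquad \text{for all } \theta \in \R.
\end{equation}
So $Z$ obeys the Chernoff bounds of a Poisson variable. Moreover $\operatorname{Var} Z \leq \E Z$ and $\E (Z - \E Z)^4 \leq C (1 + \E Z)^2$.

Each $G_m(s,t)$ is a hereditary count and is superadditive in time. By Kingman's theorem, almost surely
\begin{equation} \label{eq:Lambda}
    G_m(n)/n \to \Lambda_m = \lim_n \E G_m(n)/n = \sup_n \E G_m(n)/n \in [0,\infty].
\end{equation}
We will see that $\Lambda_m < \infty$. We \emph{define} $\eps_m = \Lambda_m - \Lambda_{m-1} - 1$, which is nonincreasing in $m$.

\paragraph{Planar estimates.} The next four lemmas are variants of the regularity and percolation estimates of~\cite{bss}. We prove them from~\eqref{eq:mom} alone. In the plane, let $\underline{L}(u,v)$ be the length of the longest chain strictly between $u$ and $v$ whose points have abscissa at least $\min(x_u, x_v)$.

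\begin{lem} \label{lem:lower}
    Fix $A \geq 1$ and let $\ell$ be large. Put $Y = \ell^{-1/3} \sup (t_v - t_u - \underline{L}(u,v))_+$, where $u, v$ range over a given rectangle of width $A \ell^{2/3}$ and height $3\ell$, with $t_v - t_u \geq \ell/4$. Then $\|Y\|_p \leq C_{p,A}$ for all $p$.
\end{lem}

\begin{proof}
    Let $s_i = 2^{-i} \ell/100$ for $0 \leq i \leq I$, where $1 \leq s_I < 2$. Let $u_i$ be the point of the lattice $s_i^{2/3} \Z \times s_i \Z$ in
    \[ [x_u, x_u + s_i^{2/3}) \times [t_u + 4 s_i, t_u + 5 s_i). \]
    Define $v_i$ in the same way with time reversed. Then $u \preceq u_I \preceq \cdots \preceq u_0 \preceq v_0 \preceq \cdots \preceq v_I \preceq v$.

    Join consecutive lattice points by $H$-chains on the right of the segments. The concatenation is admissible for $\underline{L}(u,v)$. The two unused end steps last at most $20$ in total. A step $(u_{i+1}, u_i)$ has $s_i \leq \Delta t \leq 3 s_i$ and $|\Delta x| \leq s_i^{2/3}$, so $\tau \geq \Delta t - s_i^{1/3}$. As $u$ varies there are at most $C_A 2^{5i/3}$ such steps. By~\eqref{eq:mom}, the maximum of $(\Delta t - H)_+$ over them has $L^p$ norm at most $C_{p,A} 2^{5i/(3p)} s_i^{1/3}$. For $p \geq 6$ these bounds sum to $C_{p,A}\ell^{1/3}$. The steps $(v_i, v_{i+1})$ and the boundedly many steps $(u_0,v_0)$ are treated in the same way.
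\end{proof}

At scale $\ell$, \emph{cell} $j$ is the interval $[j \ell^{2/3}, (j+1) \ell^{2/3})$.

\begin{lem} \label{lem:upper}
    Consider a slab of large height $\ell$ in the plane. There are variables $X_j \geq 0$, depending only on the slab, with $\|X_j\|_p \leq C_p$ for all $p$ and the following property. If $u \preceq v$ lie in the slab and $x_u$ is in cell $j$, then a path from $u$ to $v$ collects at most
    \[ t_v - t_u - \frac{(x_v - x_u)^2}{20 \ell} + X_j \ell^{1/3} \]
    points.
\end{lem}

\begin{proof}
    Let the slab be $\R \times [0,\ell]$, and let $X_j$ be the least nonnegative number with this property. Suppose $x_v$ is in cell $j+e$. Put $a = (j \ell^{2/3}, -\ell)$ and $b_e = ((j+e)\ell^{2/3}, 2\ell)$. The path collects at most
    \[ 2 + L(u,v) \leq 2 + L(a,b_e) - L(a,u) - L(v,b_e) \]
    points. Lemma~\ref{lem:lower} gives $L(a,u) \geq t_u + \ell - Y \ell^{1/3}$ and $L(v,b_e) \geq 2\ell - t_v - Y_e \ell^{1/3}$, uniformly over $u$ and $v$ in their cells. By~\eqref{eq:tau} and~\eqref{eq:mom}, $L(a,b_e) \leq 3\ell + (Z_e - e^2/6) \ell^{1/3}$. Here $Y, Y_e, Z_e$ have all moments bounded uniformly in $e$.

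    Since $(x_v-x_u)^2/(20\ell) \leq (e^2+1)\ell^{1/3}/10$, we obtain
    \[ X_j \leq C + Y + \sup_e \, (Y_e + Z_e - e^2/15)_+ . \]
    The $p$-th power of the supremum is at most the sum of the $p$-th powers, whose mean is bounded.
\end{proof}

The next lemma is a greedy lattice animal bound in the spirit of~\cite{mar}. For a sequence $\mathbf{j} = (j_i)$, write $V(\mathbf{j}) = \sum_i |j_{i+1} - j_i|$.

\begin{lem} \label{lem:animal}
    Let $\xi_{i,j} \geq 0$, for $0 \leq i < r$ and $j \in \Z$, form an array with independent rows and bounded sixth moments. There is a variable $\Xi$ with $\E \Xi \leq Cr$ such that
    \[ \sum_i \xi_{i,j_i} \leq \Xi + C V(\mathbf{j}) \]
    for all integer sequences with $j_0 = 0$. The constant depends only on the moment bound.
\end{lem}

\begin{proof}
    For $a \geq 0$ put $b = 8^a$. Let $\chi^a_{i,q}$ be the indicator that $\xi_{i,j} > 2^a$ for some $j$ with $|j - bq| \leq b$. It has mean at most $C 8^{-a}$. Put
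    \[ S_a = \sup_{\mathbf{q}: \, q_0 = 0} \Big( \sum_i \chi^a_{i,q_i} - (2a+2) V(\mathbf{q}) \Big) \geq 0. \]
    Bounding the supremum by a sum gives $\E e^{S_a} \leq e^{C 8^{-a} r} (1 + 3e^{-2a-2})^r$. Hence $\E S_a \leq C 7^{-a} r$.

    Given $\mathbf{j}$, let $q_0 = 0$. Let $q_i = q_{i-1}$ if $|j_i - b q_{i-1}| \leq b$, and otherwise let $q_i$ be an integer nearest to $j_i/b$. Suppose $\Delta = |j_i - b q_{i-1}| > b$. Then $b\mathbf{q}$ jumps by at most $3\Delta/2$, while $\mathbf{j}$ has travelled at least $\Delta/2$ since the previous jump. So $V(\mathbf{q}) \leq 3 V(\mathbf{j})/b$, and
    \[ \#\{ i : \xi_{i,j_i} > 2^a \} \leq S_a + 3 (2a+2) 8^{-a} V(\mathbf{j}). \]
    Now use $\xi \leq 1 + \sum_{a \geq 0} 2^a \mathbf{1}_{\xi > 2^a}$ and take $\Xi = r + \sum_a 2^a S_a$.
\end{proof}

Let $\gamma$ be a path in the plane from $(0,0)$ to $(0,n)$ that collects the largest possible number of points, chosen measurably. Suppose $n = r\ell$ with $r$ an integer and $\ell$ large. Slab $i$ lies over $[i\ell, (i+1)\ell]$, and $X_{i,j}$ denotes its variables from Lemma~\ref{lem:upper}. Let $j_i$ be the cell of $\gamma(i\ell)$, and put
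\[ \rho_i = \ell^{-2/3} \max_{i\ell \leq t \leq (i+1)\ell} |\gamma(t) - \gamma(i\ell)|, \qquad X^*_{i,j} = \sup_{e \in \Z} \frac{X_{i,j+e}}{(1+|e|)^{1/2}}. \]
The $X^*_{i,j}$ have all moments bounded. For every cell $j$ visited by $\gamma$ in slab $i$,
\begin{equation} \label{eq:star}
    X_{i,j} \leq (2+\rho_i)^{1/2} X^*_{i,j_i}.
\end{equation}

\begin{lem} \label{lem:geo}
    We have $\E \sum_i \rho_i^2 \leq Cr$. Moreover $\E \sum_i \xi_{i,j_i} \leq C' r$ for any array as in Lemma~\ref{lem:animal}, where $C'$ depends only on its moment bound.
\end{lem}

\begin{proof}
    In slab $i$, split $\gamma$ at a time attaining $\rho_i$ and apply Lemma~\ref{lem:upper} to both pieces. By~\eqref{eq:star}, the number of points collected in the slab is at most
    \[ \ell + \ell^{1/3} \big( 2 (2+\rho_i)^{1/2} X^*_{i,j_i} - \rho_i^2/20 \big) \leq \ell + \ell^{1/3} \big( C + (X^*_{i,j_i})^2 - \rho_i^2/40 \big). \]
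    By~\eqref{eq:mom}, the total has mean at least $n - C r \ell^{1/3}$. Apply Lemma~\ref{lem:animal} to $(X^*)^2$, using $V(\mathbf{j}) \leq \sum_i (\rho_i + 1)$. This gives $\E \sum_i \rho_i^2 \leq Cr + C\, \E \sum_i \rho_i$, and the first claim follows because the $\rho_i$ are bounded for fixed $\ell$. The second claim is then Lemma~\ref{lem:animal} again.
\end{proof}

\paragraph{One path that avoids the junction.} Let $G^W(n)$ be the length of the longest chain between $(o,0)$ and $(o,n)$ whose points are all at distance at least $W$ from $o$. The hypothesis $k \geq 3$ is used only through the next result.

\begin{prop} \label{prop:key}
    Let $k \geq 3$. There is an integer $J$ such that, for all large integers $W$ and $n = W^{3^{J+1}}$,
    \[ \E G^W(3n) \geq 3n + n^{1/3}. \]
\end{prop}

\begin{proof}
    Take $W > D$ and parametrize three legs by the distance to $o$. Two points on different legs are at distance at most the sum of their parameters. So it suffices to treat the \emph{book}: three half-planes (\emph{pages}) of intensity $1/2$, glued along a \emph{spine}.

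    Put $\ell_g = W^{3^{g+1}}$ for $0 \leq g \leq J$, so that $\ell_0 = W^3$, $\ell_{g+1} = \ell_g^3$ and $\ell_J = n$. The slabs of height $\ell_g$ form \emph{generation} $g$, and the generations are nested. Take a plane and the path $\gamma$ above. By Lemma~\ref{lem:geo} with $r=1$, we can fix $B$ with $\P(\max |\gamma| > B n^{2/3}) \leq 1/4$.

    Let $y$ be independent and uniform on $[-(B+2) n^{2/3}, (B+2) n^{2/3}]$. Glue an independent third page to the plane along the line $x = y$. Given $y$, this is a book. Call a point \emph{allowed} if it is at distance at least $W$ from the spine. We will modify $\gamma$ and count only allowed points. The constants $C$, $A$, $B$, $M$ below do not depend on $J$ or on the parameter $K$.

    \emph{Step 1: clearing the junction.} Work in generation $0$. If $\gamma$ comes within $W$ of $y$ in slab $i$, let $s \leq s'$ be the first and last times in the slab at which it does. Delete the points collected during $[s,s']$. By Lemma~\ref{lem:upper} and~\eqref{eq:star}, there are at most $s' - s + (2+\rho_i)^{1/2} X^*_{i,j_i} W$ of them.

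    If $s' - s > 4W$, insert the $H$-chain of the third page from $(W, s+2W)$ to $(W, s'-2W)$, on the side away from the spine. The result is a chain, and all its points in the slab are allowed. Call the positive part of the decrease in length the \emph{loss} of the slab.

    The third page is independent of $s$ and $s'$. By~\eqref{eq:mom}, given the plane and $y$, the loss has mean at most $C (2+\rho_i)^{1/2} (1 + X^*_{i,j_i}) W$. Given the plane, the slab needs clearing with probability at most $(1+\rho_i) W^2 n^{-2/3}$. Since $(2+\rho)^{3/2} (1+X) \leq (2+\rho)^2 + (1+X)^4$, Lemma~\ref{lem:geo} bounds the expected total loss by
    \begin{equation} \label{eq:loss}
        C W^3 n^{-2/3} \cdot \frac{n}{\ell_0} = C n^{1/3}.
    \end{equation}

    \emph{Step 2: detours.} Work in generation $g \geq 1$, and write $\ell = \ell_g$ and $b = \ell^{1/3} = \ell_{g-1} \geq W$. By Lemma~\ref{lem:geo} we can fix $A$ so that, on average, at most an eighth of the slabs have $\rho_i > A$. Let $Y_{i,j}$ be the variable of Lemma~\ref{lem:lower}, with the supremum restricted to the part of slab $i$ over $[(j-A-2)\ell^{2/3}, (j+A+2)\ell^{2/3}]$. By Lemma~\ref{lem:geo} again, we can fix $M$ so that, on average, at most an eighth of the slabs have $X_{i,j_i} + Y_{i,j_i} > M$.

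    Let $u$ and $v$ be the positions of $\gamma$ in space-time at the two ends $t$ and $t+\ell$ of slab $i$. Call the slab \emph{active} if
    \[ \rho_i \leq A, \quad X_{i,j_i} + Y_{i,j_i} \leq M, \quad \max|\gamma| \leq B n^{2/3}, \quad \ell^{2/3} \leq \min(x_u,x_v) - y \leq 2\ell^{2/3}. \]
    On average, at least half of the slabs satisfy the first three conditions. Integrating over $y$, the expected number of active slabs is at least
    \begin{equation} \label{eq:active}
        \frac{n}{2\ell} \cdot \frac{\ell^{2/3}}{2(B+2) n^{2/3}} = \frac{n^{1/3}}{4(B+2) b}.
    \end{equation}

    Fix $K > 3M$. Consider the $H$-chain of the third page from $(b, t+\ell/3+2b)$ to $(b, t+2\ell/3-2b)$, on the side away from the spine. Call the slab \emph{lucky} if this chain has at least $\ell/3 + Kb$ points. By~\eqref{eq:tail}, once $W$ is large, this has probability $\delta_g \geq \delta(K) > 0$.

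    In an active and lucky slab we can make the following detour. Go from $u$ to $(y+W, t+\ell/3)$ along an $\underline{L}$-chain. Cross the spine and follow the lucky chain. Cross back to $(y+W, t+2\ell/3)$, and reach $v$ along an $\underline{L}$-chain. This collects at least $2(\ell/3 - Mb) + \ell/3 + Kb$ allowed points, while $\gamma$ collects at most $\ell + Mb$ points in the slab. So the detour gains at least $(K-3M) b$.

    \emph{Step 3: combining the generations.} Luck in generation $g$ depends only on points of the third page whose distance from the spine lies in $[\ell_{g-1}, \ell_g)$. Thus different generations are independent of each other, and of the plane and $y$.

    Select a slab if it is active and lucky, and no slab of a higher generation containing it is lucky. Selected slabs do not overlap. Use the detour in each of them, and the cleared path of Step~1 everywhere else. The resulting chain of allowed points has length at least that of $\gamma$, minus all the losses, plus the gains of the selected slabs. By~\eqref{eq:active}, the expected total gain is at least
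    \[ \frac{(K-3M) n^{1/3}}{4(B+2)} \sum_{g=1}^J \delta_g \prod_{g' > g} (1-\delta_{g'}) \geq \frac{(K-3M) n^{1/3}}{4(B+2)} \big( 1 - (1-\delta(K))^J \big). \]

    \emph{Step 4: the endpoints.} Our chain starts at distance $|y| \leq C n^{2/3}$ from the spine. In a page containing its starting point, prepend the outer $H$-chain from $(W, -n+W)$ to $(|y|+W, -W)$. By~\eqref{eq:tau} and~\eqref{eq:mom}, this adds on average at least $n - Cn^{1/3}$ allowed points. Do the same at the other end. We now have a chain between the spine points at times $-n$ and $2n$. With~\eqref{eq:mom} and~\eqref{eq:loss}, this gives
    \[ \E G^W(3n) \geq 3n + n^{1/3} \Big[ \frac{K-3M}{4(B+2)} \big( 1 - (1-\delta(K))^J \big) - C \Big]. \]
    Choose $K$, and then $J$, so that the bracket is at least $1$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:loc} when $\eps_m > 0$.} We return to a general graph $\Gamma$. Call a slab \emph{bad} for a family of paths if one of them avoids the core throughout that slab. This path then stays in a single leg.

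\begin{lem} \label{lem:bad}
    Let $m \geq 1$ and $\eta > 0$, and assume $\Lambda_{m-1} < \infty$. For all large $\ell$ and all integers $R \geq 1$, the following holds with probability at least $1 - e^{-R}$. Every family of $m$ paths on $[0,R\ell]$ starting within $\ell + D$ of $o$ collects at most $(\Lambda_{m-1} + 1 + \eta) R \ell$ points in those slabs $[i\ell, (i+1)\ell]$ that are bad for it.
\end{lem}

\begin{proof}
    Let $F$ be the largest number of points collected in time $s$ by $j$ paths with prescribed starting points $\mathbf{x}$ and endpoints $\mathbf{y}$. By time reversal, exchanging $\mathbf{x}$ and $\mathbf{y}$ preserves its law. Go back and forth $q$ times, and connect to $o$ at both ends. This gives $2q \, \E F \leq \E G_j(2qs + C_{\mathbf{x}})$, and letting $q \to \infty$ yields
    \begin{equation} \label{eq:free}
        \E F \leq \Lambda_j s.
    \end{equation}

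    Fix a set of \emph{sites} in $\Gamma$ such that every point is within distance $1$ of a site, and balls of radius $r \geq 1$ contain at most $Cr$ sites. The \emph{record} of a family lists, for each path and each time $i\ell$, a site within distance $1$ of it. It also marks the bad slabs, and names for each of them a path and the leg in which that path stays. There are at most $\ell^{CR}$ records.

    Fix a record. Let $Z$ be the largest number of points collected in the marked slabs by a family consistent with it. This is a hereditary count. In a marked slab, extend the $m-1$ unnamed paths by one unit of time at each end, so that they start and finish at their sites. By~\eqref{eq:free}, they contribute at most $\Lambda_{m-1} (\ell+2)$ to $\E Z$. The named path stays in a half-line and has its endpoints in two given intervals of length $2$. It contributes at most $\ell + 2$, because $\E L \leq \tau$.

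    Thus $\E Z \leq (\Lambda_{m-1} + 1 + \eta/2) R\ell$ for large $\ell$. By~\eqref{eq:blm}, $Z$ exceeds the claimed bound with probability at most $e^{-cR\ell}$. A union bound over records finishes the proof.
\end{proof}

A point farther than $\ell + D$ from $o$ can only be collected in a slab that is bad for the collecting path. The remaining points arrive at rate at most $C\ell$. So the case $m=1$ of the lemma gives, for every $\eta > 0$ and all $m$,
\begin{equation} \label{eq:sum}
    \eps_1 + \cdots + \eps_m = \Lambda_m - m \leq C_\eta + \eta m,
\end{equation}
where $C_\eta$ does not depend on $m$. In particular all $\Lambda_m$ are finite.

Now assume $\eps_m > 0$ and put $\eta = \eps_m/4$. Fix $\ell_*$ such that Lemma~\ref{lem:bad} holds for $\ell \geq \ell_*$. The theorem is trivial for $n < \ell_*$. Otherwise divide $[0,n]$ into slabs of equal height $\ell \in [\ell_*, 2\ell_*)$.

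Let $I$ be a union of $R$ consecutive slabs, and suppose it is a maximal run of bad slabs for some optimal family. At both ends of $I$, all paths are within $h = \ell + D$ of $o$. Indeed, either every path visits the core in the adjacent slab, or the end of $I$ is an end of $[0,n]$.

For $R$ large, let $I^-$ be $I$ shortened by $h$ at each end. We could reroute the paths inside $I$ through an optimal family for $I^-$. By optimality they therefore collect at least $G_m(I^-)$ points in $I$. On the other hand $\Lambda_{m-1} + 1 + \eta = \Lambda_m - 3\eta$. So Lemma~\ref{lem:bad} shows that, outside an event of probability $e^{-R}$,
\[ G_m(I^-) \leq (\Lambda_m - 3\eta) R\ell. \]
For large $R$ we have $\E G_m(I^-) \geq (\Lambda_m - \eta) R\ell$. By~\eqref{eq:blm}, the last display then has probability at most $e^{-cR}$. Hence $I$ is such a run with probability at most $Ce^{-cR}$.

If a path is farther than $r + D$ from $o$ at time $t$, it avoids the core during $[t-r,t+r]$. For $r \geq 2\ell$, the slab containing $t$ then belongs to a run of at least $2r/\ell - 2$ bad slabs. Only $R$ intervals of $R$ slabs contain a given slab, so summing over $R$ proves the bound. \qed

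\begin{lem} \label{lem:cut}
    Assume $\eps_m > 0$. For all $p \geq 1$ and $0 \leq t \leq n$,
    \[ \| G_m(0,n) - G_m(0,t) - G_m(t,n) \|_p \leq C_p, \qquad 0 \leq \Lambda_m n - \E G_m(n) \leq C. \]
\end{lem}

\begin{proof}
    Take an optimal family, extended by the constant $o$ outside $[0,n]$. Let $r$ be the least positive integer such that all its paths are within $r$ of $o$ at both times $t \pm r$. By the bound just proved, $r$ has an exponential tail.

    The points collected before time $t-r$ number at most $G_m(0,t)$, and those collected after $t+r$ at most $G_m(t,n)$. The others lie in $\{d(o,x) \leq 3r\} \times [t-r,t+r]$. For a deterministic $r$, this set contains a Poisson number of points with mean at most $Cr^2$. Summing over the values of $r$ with Cauchy--Schwarz, and using superadditivity for the lower bound, gives the first estimate.

    In particular $\E G_m(2n) \leq 2 \E G_m(n) + C$. Iterating this and using~\eqref{eq:Lambda} gives the second.
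\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}, except for strict monotonicity.} We show that $\eps_{m+1} > 0$, assuming that $m = 0$ or $\eps_m > 0$. Take $W$ and $n$ as in Proposition~\ref{prop:key}.

Apply the localization bound at integer times. Outside an event of probability $Cn e^{-cW}$, an optimal family for $G_m(3n)$ stays at distance less than $W$ from $o$. It then shares no point with a chain counted by $G^W$, so
\[ G_{m+1}(3n) \geq G_m(3n) + G^W(3n). \]
The variable $G^W(3n)$ has $L^2$ norm $O(n^2)$, and $n$ is a fixed power of $W$. So the exceptional event contributes $o(1)$ to the expectation as $W \to \infty$. By Lemma~\ref{lem:cut} and Proposition~\ref{prop:key},
\[ \E G_{m+1}(3n) \geq 3n (\Lambda_m + 1) + n^{1/3} - C. \]
For large $W$ this exceeds $3n(\Lambda_m+1)$, and~\eqref{eq:Lambda} gives $\eps_{m+1} > 0$.

Thus every $\eps_m$ is positive. This completes the proof of Theorem~\ref{thm:loc}, and Lemma~\ref{lem:cut} gives the estimate on $\E \lambda_m$. Since $\eps_m$ is nonincreasing and $\eta$ in~\eqref{eq:sum} is arbitrary, $\eps_m \to 0$. \qed

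\paragraph{Proof of Theorem~\ref{thm:clt} and of strict monotonicity.} Fix real numbers $a_1, \dots, a_N$, not all zero, and put $Z(n) = \sum_j a_j G_j(n)$. By the Cram\'er--Wold device and Lemma~\ref{lem:cut}, it suffices to show that $(Z(n) - \E Z(n))/\sqrt{n}$ has a nondegenerate centered normal limit.

Let $v(n)$ be the standard deviation of $Z(n)$. By Lemma~\ref{lem:cut} and independence,
\[ \big| v(n+n') - \sqrt{v(n)^2 + v(n')^2} \, \big| \leq C. \]
Taking $n = n'$ shows that $w(n) = \lim_i 2^{-i/2} v(2^i n)$ exists and satisfies $|v - w| \leq C$. The general case shows that $w^2$ is additive. Being nonnegative, it is linear, so
\begin{equation} \label{eq:var}
    |v(n) - \sigma \sqrt{n}| \leq C \qquad \text{for some } \sigma \geq 0.
\end{equation}

Cut $[0,n]$ into $q = \lfloor n^{1/3} \rfloor$ equal parts. By Lemma~\ref{lem:cut}, $Z(n)$ is a sum of $q$ independent copies of $Z(n/q)$, up to an error $O(q)$ in $L^1$. These copies have fourth central moments $O((n/q)^2)$. Lyapunov's theorem gives a centered normal limit with variance $\sigma^2$.

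Suppose that $\sigma = 0$. Then $v$ is bounded, by~\eqref{eq:var}. The matrix $(\min(j,m))_{j,m \leq N}$ is invertible, so $\kappa = \sum_j a_j \min(j,m) \neq 0$ for some $m \leq N$.

Fix $h$ so large that the interior of the order interval between $(o,0)$ and $(o,h)$ meets a leg. Let $\mathcal{A}_i$ be the event that the points between $(o,ih)$ and $(o,(i+1)h)$ form $m$ chains of $K$ points each, with points of different chains incomparable. These events are independent and have the same probability $p > 0$.

Take $n = qh$ and choose $i$ uniformly in $\{0, \dots, q-1\}$. Resample the $i$-th order interval conditionally on $\mathcal{A}_i$, and use primes for the new configuration. Then
\[ G_j(0,ih) + G_j((i+1)h, n) \leq G'_j(n) - K \min(j,m) \leq G_j(n). \]
By Lemma~\ref{lem:cut}, $\E |Z'(n) - Z(n) - K\kappa| \leq C$, with $C$ independent of $K$ and $q$.

The new configuration has density $(pq)^{-1} \sum_i \mathbf{1}_{\mathcal{A}_i}$ with respect to the old one, and this tends to $1$ in $L^1$ as $q \to \infty$. So there is a constant $C$, independent of $K$, such that for large $q$ the three bounds
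\[ |Z - \E Z| \leq C, \qquad |Z' - \E Z| \leq C, \qquad |Z' - Z - K\kappa| \leq C \]
each hold with probability at least $3/4$. They then hold together with positive probability. This forces $K|\kappa| \leq 3C$, which is false for large $K$. Hence $\sigma > 0$.

Finally, suppose $\eps_m = \eps_{m+1}$. Then the nonnegative variable $(\lambda_m - \lambda_{m+1})/\sqrt{n}$ converges to a nondegenerate centered Gaussian, which is impossible. This completes the proof of Theorem~\ref{thm:main}. \qed

\paragraph{Proof of Theorem~\ref{thm:shape}.} Write $G^+_m$ for the model on the half-line, with $\nu$ equal to half the length and $o$ the endpoint. We claim that, uniformly in $m \leq n^2$,
\begin{equation} \label{eq:shape}
    \E G_{km}(n) = k \, \E G_m^+(n) + O\big(n^{3/2} \sqrt{\log n}\big).
\end{equation}
For the lower bound, send $m$ paths into each leg. Reaching the legs takes bounded time, which puts $O(n)$ points out of reach on average.

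For the upper bound, discard the points within distance $1$ of the core; there are $O(n)$ of them on average. Shift the remaining points by $1$ towards the core. Each leg again carries a Poisson half-plane. The points collected during a visit $(s,t)$ to a leg now form a chain between the boundary points at times $\lceil s \rceil$ and $\lfloor t \rfloor$.

For a sequence $\mu = (\mu_i)$, let $U(\mu)$ be the largest number of points in a half-plane covered by a family of chains of the following kind. Each chain runs between two boundary points at integer times in $[0,n]$, and at most $\mu_i$ of their time spans contain $[i,i+1]$. Let $U_1, \dots, U_k$ be the independent copies of $U$ given by the legs. Apart from the discarded points,
\begin{equation} \label{eq:profiles}
    G_{km}(n) \leq \max \sum_{a=1}^k U_a(\mu^a),
\end{equation}
where the maximum is over integer sequences with $\mu^1 + \cdots + \mu^k \leq km$ termwise.

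In a single half-plane we have the deterministic inequality
\[ \sum_a U(\mu^a) \leq k \, G_m^+(n). \]
To see this, use the flow description of Greene's invariants~\cite{fra}, in which each Poisson point carries an arc of capacity one and profit one. Within each of the $k$ optimal families, assign every covered point to one chain. Give each chain weight $1/k$, and add flow along the boundary. The result is a feasible flow of value $m$ and profit $k^{-1}\sum_a U(\mu^a)$. By the integrality theorem for network flows, some $m$ paths do at least as well.

So each sum in~\eqref{eq:profiles} has mean at most $k \, \E G_m^+(n) = O(n^2)$. It is a hereditary count, and there are at most $(km+1)^{kn}$ such sums. By~\eqref{eq:blm}, for $0 < \theta \leq 1$ their maximum has mean at most
\[ k \, \E G_m^+(n) + C \theta n^2 + C\theta^{-1} n \log n. \]
Taking $\theta = \sqrt{\log n/n}$ proves~\eqref{eq:shape}.

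Apply~\eqref{eq:shape} both to $\Gamma$ and to the line, where the limit shape is known. Since $G_m$ is monotone in $m$ and has variance $O(n^2)$, we get
\[ n^{-2} G_{\lceil \alpha n \rceil}(n) \to \frac{k}{2} \int_0^{2\alpha/k} \varphi \]
in probability. The function $m \mapsto G_m$ is concave and the limit is continuously differentiable in $\alpha$. So the increments converge to the derivative, which is $\varphi(2\alpha/k)$. \qed

\section{Concluding remarks} \label{sec:rem}

We have shown that, within this family of models, an Airy edge can occur only on graphs with one or two ends. Several questions remain.

First, we have not determined the rate at which $\eps_m$ decays. We conjecture that $\log(1/\eps_m)$ is of order $m$, for the following heuristic reason. If $m$ paths occupy a width $w$, KPZ scaling suggests that a further path can cross them at a cost of order $w^{1/2}$. It should then bind at a width that is a constant multiple of $w$, and gain speed of order $1/w$. This would be an analogue of Efimov's geometric tower of bound states~\cite{efi}. It is distinct from the Efimov effect proposed in~\cite{nn} for the higher-dimensional roughening transition.

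Second, the proofs of Theorems~\ref{thm:clt} and~\ref{thm:loc} apply for $k \leq 2$ as well, to all rows with $\eps_m > 0$. We expect that for $k \leq 2$ there are only finitely many such rows, whatever $\nu$ is on the core. We have not proved this.

Third, exact solvability enters the results on outliers only through~\eqref{eq:mom} and~\eqref{eq:tail}. The decisive input~\eqref{eq:tail} is a statement about averages over the orthogonal group. Lattice models and polymers with similar one-point estimates should behave in the same way.

Fourth, our partitions have a Greene theorem by construction, but no known character formula when $k \geq 3$. The symplectic and orthogonal measures of~\cite{bet} are defined by characters, and our results do not supply the Greene theorem asked for there.

\end{document}
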